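# Continuity of the polarized region in an obstacle problem for cell polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niethammer, Röger and Velázquez reduced a bulk–surface model of cell polarization to a mass-conserving obstacle problem. Whether the polarized region moves continuously at positive times has remained open, except for monotone axisymmetric data on the sphere. We answer this question for infinite cytosolic diffusivity. If the signal is analytic and has finitely many critical points, then for every initial datum the region is continuous in measure and its boundary has zero area at every positive time. Both statements can fail after an arbitrarily small smooth perturbation of a linear signal. The proof rests on a unique continuation theorem for the parabolic obstacle problem with a sign-changing right-hand side. For every diffusivity and every time-dependent signal, we also prove that solutions forget their initial data exponentially fast.

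## 1. Introduction

### The model

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth connected boundary $\Gamma$. A *signal* is a smooth function $g$ on $\Gamma\times[0,\infty)$ with $0<g_0\le g\le1-g_0$. Write $H=\partial_t-\Delta$ for the heat operator on $\Gamma$. In [1, 2] the following problem is derived for the density $u$ of active protein on the membrane:
$$
Hu=-(1-g)\xi+gw,\qquad u\ge0,\quad 0\le\xi\le1,\quad u\xi=u. \tag{1}
$$
The cytosolic concentration $w$ depends on the diffusivity $D\in(0,\infty]$:
$$
\begin{aligned}
&\Delta w=0\ \text{ in }\Omega,\quad D\partial_\nu w+gw=(1-g)\xi\ \text{ on }\Gamma &&(D<\infty),\\
&w=\alpha(t)=\textstyle\int_\Gamma(1-g)\xi\big/\int_\Gamma g &&(D=\infty).
\end{aligned}\tag{2}
$$
By [2], each $0\le u_0\in L^2(\Gamma)$ gives a unique global solution $u\in C([0,\infty);L^2)$. It lies in $W^{2,1}_{q,\rm loc}(\Gamma\times(0,\infty))$ for all $q<\infty$ and conserves the mass $m=\int u_0$, which we assume positive. By [1], a time-independent signal has a steady state $(u_\infty,\xi_\infty)$ of each mass.

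Put $K(t)=\{u(\cdot,t)=0\}$. The cell is *polarized* if $K(t)$ and its complement both have positive area. For $D=\infty$ and almost every $t$,
$$
\alpha(t)=\int_{\Gamma\setminus K(t)}(1-g)\Big/\int_{\Gamma\setminus K(t)}g. \tag{3}
$$
Thus the equation depends on the support of its own solution.

### What was known

- In [1], a critical mass for the polarization of steady states is found when $D=\infty$ or $\Omega$ is a ball.
- In [2], Logioti, Niethammer, Röger and Velázquez prove $L^1$-contraction, and uniqueness and global stability of steady states. They raise the question of the continuity of $K(t)$ and $\alpha(t)$, and expect that jumps are possible.
- In [3], for $D=\infty$, they prove continuity at $t=0$ under two conditions on $u_0$, one being $|\partial K(0)|=0$, and they describe initial jumps. They point out that $|\partial K(t)|>0$ is not excluded at later times.
- In [4], they prove continuity at positive times on the round sphere, for axisymmetric and monotone $g$ and $u_0$.

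The recent papers [5, 6] concern the small-mass limit. To my knowledge, [4] is the only continuity result for positive times, and no convergence rate was known.

### Results

Consider two conditions on the signal.

**(A1)** On each compact time interval in $(0,\infty)$ there is $M$ such that $\|\Delta^kg(\cdot,t)\|_\infty\le M^{k+1}(2k)!$ for all $k\ge0$.

**(A2)** For each $t>0$, the function $g(\cdot,t)$ has finitely many critical points.

Condition (A1) holds if $\Gamma$ and $g$ are real-analytic. It also holds for finite sums of Laplace eigenfunctions. Hence, on every smooth $\Gamma$, both conditions hold for a $C^\infty$-dense set of time-independent signals.

In Theorems 1 and 2, $\alpha(t)$ is defined for every $t>0$ by (3).

**Theorem 1 (no jumps and no fattening).** *Let $D=\infty$ and assume* (A1) *and* (A2)*. For every initial datum:*

1. *the map $t\mapsto\mathbf 1_{K(t)}$ is continuous from $(0,\infty)$ to $L^1(\Gamma)$;*
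2. *$\alpha$ is continuous on $(0,\infty)$;*
3. *$|\partial K(t)|=0$ for every $t>0$.*

**Theorem 2 (smooth signals).** *Let $D=\infty$.*

*(a) For every signal, $\alpha$ is right-continuous and locally of bounded variation on $(0,\infty)$, and it can only jump downwards.*

*(b) On the unit sphere there are time-independent signals, arbitrarily $C^\infty$-close to $\frac12+\frac{x_3}4$, and smooth positive initial data for which all three conclusions of Theorem 1 fail.*

The main step towards Theorem 1 is a statement about the ordinary parabolic obstacle problem: the solution cannot die out on a set of positive measure at one instant unless it dies out everywhere.

**Theorem 3 (no partial extinction).** *Let $\Gamma$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$. Let $u\ge0$ be continuous on $\Gamma\times[t_0-\delta,t_0]$, with $\partial_tu,\Delta u\in L^\infty$ and*
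$$
Hu=f+\mu,\qquad \mu\ge0,\qquad u\mu=0.
$$
*Assume that $f$ is measurable and that:*

- *$\|\Delta^kf(\cdot,t)\|_\infty\le M^{k+1}(2k)!$ for all $k$ and $t$;*
- *$f(\cdot,t)\to f_L$ uniformly as $t\uparrow t_0$;*
- *the set $\Sigma=\{f_L=0,\ \nabla f_L=0\}$ is finite.*

*Suppose that $|E|>0$, that $u>0$ a.e. on $E\times(t_0-\delta,t_0)$, and that $u(\cdot,t_0)=0$ on $E$. Then $u(\cdot,t_0)\equiv0$.*

The last result covers the bulk–surface problem as well.

**Theorem 4 (bounded variation and relaxation).** *Let $0<D\le\infty$ and let $g$ be any signal.*

*(a) As a map $(0,\infty)\to L^1(\Gamma)$, $\xi$ has a right-continuous representative of locally bounded variation.*

*(b) There are $C,\lambda>0$, depending only on $\Omega,D,g_0,m$, such that any two solutions of mass $m$ satisfy, for $t\ge1$,*
$$
\|u_1(t)-u_2(t)\|_1+\int_t^\infty\|\xi_1-\xi_2\|_1\le Ce^{-\lambda t}\|u_1(0)-u_2(0)\|_1 .
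$$

*(c) If $g$ is time-independent, then $\|u(t)-u_\infty\|_\infty+\|\xi(t)-\xi_\infty\|_1$ decays exponentially. There is $m_*\ge0$ such that, for all large $t$, the cell is polarized if $m<m_*$, and $K(t)=\emptyset$ if $m>m_*$.*

The existence of $m_*$ on general domains was asked in [1]. Its stationary version also follows quickly from the uniqueness theorem in [2]. I do not know whether Theorem 1 holds for $D<\infty$, or without (A2).

### Method

For Theorem 3 we use Poon's frequency function [7], in the conjugated form of [8, 9]. The idea of applying a frequency to the difference between a solution and its profile at a singular point comes from [10, 11]. The closest work is [12], on time-decreasing solutions arising from the supercooled Stefan problem.

Here $u$ is not monotone, $f$ has no modulus of continuity in time, and smallness must be propagated across $\{f_L=0\}$. The new ingredient that allows this is Lemma 10. It uses $u\ge0$, at the length scale $t_0-t$, to absorb the contact force $\mu$ into the dissipation of the frequency. Theorem 4(b) adapts Doeblin's argument for Markov chains.

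**Notation.** We write $a_\pm=\max(\pm a,0)$, and $B_r(x)$ denotes a geodesic ball. For $z\in W^{2,1}_2$ we use Kato's inequality $Hz_+\le\mathbf 1_{\{z>0\}}Hz$, and the fact that $\partial_tz$, $\nabla z$ and $\nabla^2z$ vanish a.e. on $\{z=0\}$.

## 2. Proof of Theorem 4

For $\zeta\in L^\infty(\Gamma)$ put $P\zeta=gw$, where $w$ is given by (2) with $\zeta$ in place of $(1-g)\xi$. If $\tilde P$ corresponds to a second signal $\tilde g$, then
$$
\begin{gathered}
\int P\zeta=\int\zeta,\qquad \|P\zeta\|_\infty\le C\|\zeta\|_\infty,\qquad \|(P-\tilde P)\zeta\|_\infty\le C\|g-\tilde g\|_\infty\|\zeta\|_\infty,\\
P\zeta\ge\kappa\int\zeta\quad\text{for }\zeta\ge0.
\end{gathered}\tag{4}
$$
The constants $C,\kappa>0$ depend only on $\Omega,D,g_0$.

For $D=\infty$ these facts are immediate. For $D<\infty$, the first line follows from the divergence theorem and the maximum principle. If $\zeta\ge0$, then $w\ge0$ and $\int_\Gamma w\ge\int\zeta$. The Poisson formula gives $w\ge c\int\zeta$ on a fixed closed ball $B\subset\Omega$. Since $D\partial_\nu w+w\ge0$, we may compare $w$ with the harmonic function $w_1$ in $\Omega\setminus B$ that satisfies $w_1=1$ on $\partial B$ and $D\partial_\nu w_1+w_1=0$ on $\Gamma$. Hopf's lemma gives $\min_\Gamma w_1>0$, which proves the second line.

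With $\mu=(1-g)(1-\xi)$, problem (1) implies
$$
Hu=(\mathrm{Id}-P)\big(\mu-(1-g)\big),\qquad \mu\ge0,\quad u\mu=0.
$$
Let $u_1,u_2$ be solutions with signals $g_1,g_2$, and let $P$ correspond to $g_1$. Put $z=u_1-u_2$ and $\zeta=\mu_2-\mu_1$. Then
$$
Hz=-\zeta+P\zeta+\eta,\qquad \|\eta(t)\|_\infty\le C\|g_1(t)-g_2(t)\|_\infty .
$$
Note that $\zeta_+=0$ where $u_2>0$, and $\zeta_-=0$ where $u_1>0$. Fix $s>0$ and define $Z^\pm$ for $t\ge s$ by
$$
HZ^\pm=-\zeta_\pm+P\zeta_\pm+\eta_\pm,\qquad Z^\pm(s)=z_\pm(s).
$$
Then
$$
z=Z^+-Z^-,\qquad \int Z^\pm(t)=\int z_\pm(s)+\int_s^t\!\!\int\eta_\pm. \tag{5}
$$

**Lemma 5.** *We have $Z^\pm\ge0$. If $u_1,u_2>0$ on $B_{2\rho}(x_0)\times[s,T]$, with $\rho$ small and $T\le s+1$, then*
$$
\int_s^T\|\zeta_\pm\|_1\le C_\rho\int_{B_\rho(x_0)}Z^\pm(T). \tag{6}
$$

*Proof.* We check that $\mathbf 1_{\{z>0\}}Hz\le-\zeta_++P\zeta_++\eta_+$ a.e.

- On $\{z>0\}$ this holds because $\zeta=\zeta_+$.
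- On $\{z<0\}$ it holds because $\zeta_+=0$.
- On $\{z=0\}$ we have $Hz=0$, so $\zeta=P\zeta+\eta$ and $\zeta_+\le P\zeta_++\eta_+$.

Kato's inequality and comparison give $Z^+\ge z_+$. Likewise $Z^-\ge z_-$.

The function $\varphi=(1-\operatorname{dist}(\cdot,x_0)^2/\rho^2)_+^3$ satisfies $\Delta\varphi\ge-C_\rho\varphi$, and $\zeta=0$ on its support. By (4),
$$
\frac d{dt}\int Z^\pm\varphi\ge-C_\rho\int Z^\pm\varphi+\kappa\|\varphi\|_1\|\zeta_\pm\|_1 .
$$
Integrating gives (6). ∎

*Proof of (a).* Fix $t_1>0$. Since $m>0$, $u$ is positive on some ball for all times near $t_1$. Choose $s<t_1<T$ close to $t_1$ such that $t\mapsto u(t)\in L^2$ is differentiable at $s$. Apply (5) and (6) to $u_1=u(\cdot,\cdot+h)$ and $u_2=u$. For small $h>0$,
$$
\int_s^T\|\mu(t+h)-\mu(t)\|_1\,dt\le Ch.
$$
By the standard characterization of vector-valued BV functions [13, Appendix], $\mu$ has a right-continuous representative with variation at most $C$ on $(s,T)$. The claim for $\xi$ follows. We use these representatives from now on.

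*Proof of (b).* Now $\eta=0$, and (5) shows that $\|z(t)\|_1$ is nonincreasing. Since $|Hu|\le C$, solutions of mass $m$ are uniformly bounded and uniformly Hölder continuous for $t\ge\frac12$. They also satisfy $\max u(t)\ge m/|\Gamma|$.

Hence there are small $\varepsilon,\rho,\delta>0$ with the following property. If $\|z(0)\|_1\le\varepsilon$ and $s\ge1$, then both solutions are positive on $B_{2\rho}\times[s,s+2\delta]$, where the ball is centred at a maximum point of $u_1(s)$.

Assume $\|z(0)\|_1\le\varepsilon$ and put $a=\int z_+(s)=\int z_-(s)$. The heat kernel at time $\delta$ is bounded below. Duhamel's formula therefore gives
$$
\int_{B_\rho}Z^\pm(s+\delta)\ge ca-\int_s^{s+\delta}\|\zeta_\pm\|_1 .
$$
Together with (6), this yields $\int_{B_\rho}Z^\pm(s+\delta)\ge c'a$.

On $B_{2\rho}\times[s+\delta,s+2\delta]$ the functions $Z^\pm$ are nonnegative supersolutions. Positivity of the Dirichlet heat kernel gives $Z^\pm(s+2\delta)\ge c''a$ on $B_\rho$. Since $|z|=Z^++Z^--2\min(Z^+,Z^-)$, we obtain
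$$
\|z(s+2\delta)\|_1\le(1-c''|B_\rho|)\,\|z(s)\|_1 .
$$
Iterating, and summing (6) over consecutive time intervals, proves (b) when $\|z(0)\|_1\le\varepsilon$. In general, divide the segment from $u_1(0)$ to $u_2(0)$ into pieces of length at most $\varepsilon$ and add the estimates. All data on this segment are nonnegative and have mass $m$.

*Proof of (c).* The decay of $u-u_\infty$ follows from (b) and the Hölder bound. Next, apply (b) to $u(s+\cdot)$ and $u(s+h+\cdot)$, with $s$ a time of differentiability. As in (a), the variation of $\xi$ on $[t,\infty)$ is $O(e^{-\lambda t})$. By (b), the limit of $\xi(t)$ is $\xi_\infty$.

Let $u_*$ solve $\Delta u_*=(\mathrm{Id}-P)(1-g)$ with $\min u_*=0$, and put $m_*=\int u_*$. If $m>m_*$, then $u_\infty=u_*+(m-m_*)/|\Gamma|>0$, so $K(t)=\emptyset$ for large $t$.

If $m<m_*$, then $\mu_\infty\not\equiv0$, since otherwise $u_\infty-u_*$ would be a nonnegative constant. Thus $|K(t)|\ge\int\mu(t)\to\int\mu_\infty>0$. ∎

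## 3. The structure of a jump

In this section $D=\infty$ and $\alpha$ is given by (2). Put $f=\alpha g-(1-g)$. By Theorem 4(a), $f$ is right-continuous and locally of bounded variation, with values in $C(\Gamma)$.

We have $Hu=f+\mu$, so $\mu=-f\mathbf 1_{\{u=0\}}\ge0$ a.e. Passing to limits, we obtain for every $t>0$, and also for left limits,
$$
\mu\in\{0,f_-\}\ \text{ a.e. on }\Gamma,\qquad \mu=0\ \text{ a.e. off }K(t). \tag{7}
$$

**Lemma 6.** *The functions $\partial_tu$ and $\Delta u$ are locally bounded on $\Gamma\times(0,\infty)$.*

*Proof.* Let $z=u(\cdot,\cdot+h)-u$. Since $z\,(\mu(\cdot,\cdot+h)-\mu)\le0$, Kato's inequality gives $H|z|\le\|f(t+h)-f(t)\|_\infty$. The right side has time integral $O(h)$ on compact intervals. Start at a time $s$ with $\|z(s)\|_1=O(h)$. The $L^1$–$L^\infty$ smoothing of the heat semigroup gives $\|z(t)\|_\infty=O(h)$, locally uniformly for $t>s$. The bound on $\Delta u$ follows from the equation. ∎

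By continuity of $u$, the bound on $\Delta u(\cdot,t)$ holds at every time. Harnack's inequality then gives, locally uniformly in $t$,
$$
u(x_1,t)=0\quad\Longrightarrow\quad u(x,t)\le C\operatorname{dist}(x,x_1)^2. \tag{8}
$$

Fix $t_0>0$ and put $K=K(t_0)$. Denote left limits at $t_0$ by $\alpha_L,f_L,\mu_L$. Define the *collapse set*
$$
E_0=\{x\in K:\ f_L(x)<0,\ \mu_L(x)=0\}.
$$

**Lemma 7.** *We have $f_L\le0$ a.e. on $K$. Formula* (3) *holds at $t_0$, and*
$$
\mu(t_0)=-f(t_0)\mathbf 1_K,\qquad \mu_L=-f_L\mathbf 1_{K\setminus E_0},\qquad (\alpha_L-\alpha(t_0))\int_{\Gamma\setminus K}g=\int_{E_0}|f_L|. \tag{9}
$$

*Proof.* The right and left difference quotients of $u$ at $t_0$ converge weakly-$*$ in $L^\infty$. Their limits are $\Delta u(t_0)+f(t_0)+\mu(t_0)$ and $\Delta u(t_0)+f_L+\mu_L$. On $K$ the quotients have a sign and $\Delta u(t_0)=0$ a.e. Hence
$$
f(t_0)+\mu(t_0)\ge0\ge f_L+\mu_L\quad\text{a.e. on }K.
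$$
With (7), this gives $\mu(t_0)=f(t_0)_-\mathbf 1_K$, the sign of $f_L$, and the formula for $\mu_L$. The identity $\int(f+\mu)=0$ now yields
$$
\int_{\Gamma\setminus K}f(t_0)+\int_Kf(t_0)_+=0=\int_{\Gamma\setminus K}f_L+\int_{E_0}f_L .
$$
Subtracting,
$$
(\alpha_L-\alpha(t_0))\int_{\Gamma\setminus K}g=\int_Kf(t_0)_++\int_{E_0}|f_L|\ge0 .
$$
So $f(t_0)\le f_L\le0$ a.e. on $K$, and $\int_K f(t_0)_+=0$. All claims follow. ∎

*Proof of Theorem 2.* Part (a) follows from Theorem 4(a) and Lemma 7.

For (b), let $E$ be a compact, nowhere dense subset of $\{x_3<0\}$ with positive area. Let $U\ge0$ be a smooth function with zero set $E$. For small $\varepsilon>0$ put
$$
g=\frac12+\frac{x_3}4-\frac\varepsilon2\Delta U,\qquad u=\varepsilon U+\big(1-e^{2(t_0-t)}\big)\frac{x_3}4 .
$$
If $t_0>0$ is small, then $u>0$ for $0\le t<t_0$. Indeed, the second term is positive on $\{x_3<0\}$, and $U$ has a positive lower bound on $\{x_3\ge0\}$.

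Since $\Delta x_3=-2x_3$, we have $Hu=2g-1$. Also $g$ has mean $\frac12$. So $u$ is the solution on $[0,t_0]$, with $\xi=1$ and $\alpha=1$ before $t_0$. We have $K(t)=\emptyset$ for $t<t_0$, while $K(t_0)=\partial K(t_0)=E$. Finally $f_L=x_3/2<0$ a.e. on $E$, so $\alpha(t_0)<1$ by (9). ∎

*Proof of Theorem 1, assuming Theorem 3.* Fix $t_0>0$. By (A2), $f_L\ne0$ a.e. Define
$$
\omega_\delta(x)=\sup_t|\mu(x,t)-\mu_L(x)|+\sup_t\|f(t)-f_L\|_\infty,
$$
with suprema over rational $t\in(t_0-\delta,t_0)$. Telescoping over finite sets of times shows that the integral of the first term is at most the variation of $\mu$ on $(t_0-\delta,t_0)$. This variation tends to zero with $\delta$. Hence the sets $G_\delta=\{\omega_\delta<|f_L|\}$ increase to a set of full measure as $\delta\downarrow0$.

By right-continuity, for every $t\in(t_0-\delta,t_0)$ we have $\mu<|f|$ a.e. on $G_\delta\cap E_0$, and $\mu>0$ a.e. on $G_\delta\cap(K\setminus E_0)$. Therefore, on this time interval,
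$$
u>0\ \text{ a.e. on }G_\delta\cap E_0,\qquad u=0\ \text{ a.e. on }G_\delta\cap(K\setminus E_0). \tag{10}
$$
If $|E_0|>0$, Theorem 3 applies to $E=G_\delta\cap E_0$ for small $\delta$. It gives $u(t_0)\equiv0$, contradicting $m>0$. So $|E_0|=0$.

By (9), $\alpha$ and $\mu$ are continuous at $t_0$. Moreover,
$$
|f(t_0)|\,\big|\mathbf 1_{K(t)}-\mathbf 1_K\big|\le|\mu(t)-\mu(t_0)|+|f(t)-f(t_0)|\to0\quad\text{in }L^1 .
$$
Since $f(t_0)\neq0$ a.e., this proves assertions 1 and 2.

Almost every $x_0\in K$ satisfies $f_L(x_0)<0$ and is a density point of some $G_\delta\cap K$. At such a point, (8) and (10) give
$$
u=o(r^2)\quad\text{on }B_{2r}(x_0)\times[t_0-r^2,t_0].
$$
Suppose that $x_0\in\partial K$, and choose $x_1\in B_r(x_0)$ with $u(x_1,t_0)>0$. For a fixed small $c>0$ and all small $r$, the function
$$
u-c\big(\operatorname{dist}(\cdot,x_1)^2+t_0-t\big)
$$
is a subsolution in $\{u>0\}\cap\big(B_r(x_1)\times(t_0-r^2,t_0]\big)$. It is positive at $(x_1,t_0)$ and nonpositive on $\{u=0\}$. By the maximum principle, $u\ge cr^2$ somewhere on the parabolic boundary of the cylinder. This contradiction proves assertion 3. ∎

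## 4. Proof of Theorem 3

We label time by $\tau=t_0-t$. A prime on a function of time always means $d/dt=-d/d\tau$.

As before, $\mu=-f\mathbf 1_{\{u=0\}}$ a.e., and (8) holds. The bounds on $f$ imply $f\to f_L$ in $C^2$. We have $\mu=0$ a.e. on $E\times\{0<\tau<\delta\}$, so the left difference quotient gives $f_L\le0$ a.e. on $E$, as in Lemma 7. Since $\Sigma$ is finite, $\{f_L=0\}$ is a null set. Thus $f_L<0$ a.e. on $E$.

### 4.1 An approximate backward solution

**Lemma 8.** *There are $c_0>0$ and a function $p$, locally Lipschitz in $\tau>0$ with values in $C^2(\Gamma)$, such that*
$$
p/\tau\to-f_L\ \text{ in }C^2\ \text{ as }\tau\to0,\qquad |Hp-f|\le Ce^{-c_0/\tau}.
$$

*Proof.* Elliptic estimates give $\|\Delta^kf\|_{C^2}\le M_1^{k+1}(2k)!$ for some $M_1$. Put
$$
p_k(\tau)=-\frac1{k!}\int_0^\tau(s-\tau)^k\Delta^kf(s)\,ds .
$$
Then $\|p_k\|_{C^2}\le M_1\tau(2M_1k\tau)^k$. Also $Hp_0=f-\Delta p_0$, and $Hp_k=\Delta p_{k-1}-\Delta p_k$ for $k\ge1$.

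Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Set $\chi_k=\chi(4eM_1k\tau)$ and $p=\sum_{k\ge0}\chi_kp_k$. On the support of $\chi_k$ we have $2M_1k\tau\le1/e$. Hence $\|p-p_0\|_{C^2}=O(\tau^2)$, which gives the first claim. Moreover,
$$
Hp-f=\sum_k\big[(\chi_{k+1}-\chi_k)\Delta p_k+\chi_k'p_k\big].
$$
The $k$-th term is $O((k+1)e^{-k})$, and it vanishes unless $k+1\ge1/(4eM_1\tau)$. ∎

Put $W=u-p$. It is continuous up to $\tau=0$, where it equals $u(\cdot,t_0)$, and it is uniformly Lipschitz in $x$. It satisfies
$$
HW=\mu+\eta,\qquad|\eta|\le Ce^{-c_0/\tau}.
$$
Let $Q_r(x_0)=\overline{B_r(x_0)}\times\{0\le\tau\le r^2\}$. Call $x_0$ **flat** if $f_L(x_0)<0$ and $\max_{Q_r(x_0)}|W|=O(r^\ell)$ for every $\ell$. We show that a flat point exists and that flatness spreads.

### 4.2 Existence of a flat point

**Lemma 9.** *Every density point $x_0$ of $E$ with $f_L(x_0)<0$ is flat.*

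*Proof.* Put $\omega(r)=\max_{Q_r}|W|$. On a small cylinder $Q_{r_0}$ we have $p\ge c\tau$. There, $\mu>0$ implies $W=-p\le-c\tau$, and also $x\notin E$ up to a null set. Consequently
$$
H|W|\le|\eta|\ \text{ in }Q_{r_0},\qquad \iint_{Q_r}\mu\le C\omega(r)\,|B_r\setminus E|=o(r^d)\,\omega(r). \tag{11}
$$

Suppose that $r^{-\ell}\omega(r)$ is unbounded for some $\ell$. Let $r_j$ maximize it on $[1/j,r_0]$. Then $r_j\to0$ and $r_j^{-\ell}\omega(r_j)\to\infty$. Define
$$
W_j(y,\sigma)=W\big(\exp_{x_0}(r_jy),\,r_j^2\sigma\big)/\omega(r_j).
$$
We have $\max_{Q_1}|W_j|=1$, and $|W_j|\le R^\ell$ on $Q_R$ for $1\le R\le r_0/r_j$.

The rescaled operators $H_j$ converge to the Euclidean heat operator. The rescaled error $\eta$ tends to zero locally uniformly. By (11), $H_jW_j\to0$ in $L^1(Q_R)$ for every $R$. Since $x_0$ is a density point of $E$, also $W_j(\cdot,0)\to0$ in $L^1(B_R)$.

Caccioppoli's inequality bounds $\nabla W_j$ in $L^2(Q_R)$. By the Aubin–Lions–Simon lemma, a subsequence converges in every $L^2(Q_R)$. The limit is an ancient solution of the heat equation with polynomial growth, hence a polynomial. The weak formulation shows that it vanishes at $\sigma=0$, so it vanishes identically.

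The first inequality in (11) and the local maximum principle now give
$$
1=\max_{Q_1}|W_j|\le C\|W_j\|_{L^2(Q_2)}+o(1)\to0,
$$
a contradiction. ∎

### 4.3 A frequency function

Fix a flat point $x_0$ and put $r=\operatorname{dist}(\cdot,x_0)$. Fix $\rho_1\le1/20$ smaller than half the injectivity radius. Let $\psi$ be the radial function with $\psi(x_0)=0$ and
$$
\partial_r\psi=(r/4+4r^3)\,\tilde\chi(r),
$$
where $0\le\tilde\chi\le1$ is smooth, equal to $1$ on $[0,\rho_1]$ and to $0$ on $[5\rho_1/4,\infty)$. Then $\psi$ is smooth and nondecreasing in $r$, and
$$
\psi=r^2/8+r^4\quad\text{for }r\le\rho_1 .
$$
Put $b=\psi-|\nabla\psi|^2$. On all of $\Gamma$, with constants depending only on $\Gamma$,
$$
b\ge cr^2,\qquad4\nabla^2\psi=\mathrm{Id}+O(r^2),\qquad2(b-\nabla b\cdot\nabla\psi)=b+O(r^4). \tag{12}
$$
The quartic term in $\psi$ ensures that
$$
2|\nabla\psi|^2-\psi\ge3r^4\quad\text{for }r\le\rho_1. \tag{13}
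$$

Set $v=e^{-\psi/\tau}W$ and $F=e^{-\psi/\tau}(\mu+\eta)$. Then $\partial_tv+Sv=Av+F$, where
$$
S=-\Delta+q,\qquad q=b/\tau^2,\qquad A=(2\nabla\psi\cdot\nabla+\Delta\psi)/\tau .
$$
In $L^2(\Gamma)$, whose norm we write as $\|\cdot\|$, the operator $S$ is symmetric and $A$ is antisymmetric. Define
$$
I=\|v\|^2,\qquad J=\int\big(|\nabla v|^2+qv^2\big).
$$
Where $I>0$, define also
$$
N=J/I,\qquad n=\tau N,\qquad Y=Sv-Nv .
$$
The functions $I$ and $J$ are locally absolutely continuous for $\tau>0$, with
$$
I'=-2J+2\langle F,v\rangle,\qquad J'=-2\|Sv\|^2+2\langle Sv,F\rangle+\mathcal R. \tag{14}
$$
Here $\mathcal R=\int(\partial_tq)v^2+2\langle Sv,Av\rangle$. Integration by parts gives
$$
\mathcal R=\frac4\tau\int\nabla^2\psi(\nabla v,\nabla v)+\frac2{\tau^3}\int(b-\nabla b\cdot\nabla\psi)v^2-\frac1\tau\int(\Delta^2\psi)v^2
$$
and
$$
\|Sv\|^2=\|\Delta v\|^2+\int\big(2q|\nabla v|^2+q^2v^2-(\Delta q)v^2\big).
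$$
Using (12) and $|\Delta q|\le C/\tau^2$, we find
$$
\mathcal R\le\frac J\tau+C\tau\int\big(q|\nabla v|^2+q^2v^2\big)+\frac{CI}\tau\le\frac J\tau+C\tau\|Sv\|^2+\frac{CI}\tau .
$$
Since $\|Sv\|^2=\|Y\|^2+N^2I$, (14) gives $IN'=-2\|Y\|^2+2\langle Y,F\rangle+\mathcal R$. As $n'=\tau N'-N$, we conclude that
$$
n'\le\frac\tau I\Big(-(2-C_1\tau)\|Y\|^2+2\langle Y,F\rangle\Big)+C_1(n^2+1), \tag{15}
$$
where $C_1\ge1$ depends only on $\Gamma$.

### 4.4 Absorbing the contact force

Let $\rho\le\rho_1$ be such that $\overline{B_\rho(x_0)}\cap\Sigma=\emptyset$. Put $F_1=e^{-\psi/\tau}\mu\mathbf 1_{B_\rho(x_0)}$.

**Lemma 10.** *There are constants $C$ and $n_0$, which may depend on $x_0$ and $\rho$, such that for almost every sufficiently small $\tau$ with $I>0$:*

*(i) $|\langle F_1,v\rangle|\le\frac12J+CI/\tau$;*

*(ii) $\|F_1\|\le\frac12\|Y\|$, provided that $n_0\le n\le1/\tau$.*

*Proof.* Consider the layer $\Lambda_\varepsilon=\{x\in B_\rho(x_0):|f_L(x)|<\varepsilon\}$. There are $\varepsilon_0,c_1>0$ such that $|\nabla f_L|\ge c_1$ and $r\ge c_1$ on $\Lambda_{\varepsilon_0}$. For $\varepsilon\le\varepsilon_0$ and $\tau$ small depending on $\varepsilon$, Lemma 8 gives
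$$
\begin{aligned}
&|p|\ge\varepsilon\tau/2&&\text{on }B_\rho\setminus\Lambda_\varepsilon,\\
&\mu\le2\varepsilon,\quad|\nabla p|\ge c_1\tau/2&&\text{on }\Lambda_\varepsilon.
\end{aligned}\tag{16}
$$
Almost everywhere on $\{\mu>0\}$, the function $W$ and its first two spatial derivatives agree with those of $-p$.

**Proof of (i).** On $B_\rho\setminus\Lambda_\varepsilon$, (16) gives $\mu|W|\le CW^2/(\varepsilon\tau)$. On $\Lambda_\varepsilon$ it gives $\mu|W|\le C\varepsilon|W||\nabla W|/\tau$. In the layer we also have $q\ge c/\tau^2$ and $e^{-\psi/\tau}|\nabla W|\le|\nabla v|+C|v|/\tau$. Thus
$$
|\langle F_1,v\rangle|\le C\varepsilon J+\frac{CI}{\varepsilon\tau},
$$
with $C$ independent of $\varepsilon$. Choose $\varepsilon$ small.

**Proof of (ii).** A direct computation gives $Y=e^{-\psi/\tau}\mathcal LW$, where
$$
\mathcal L=-\Delta+\frac2\tau\nabla\psi\cdot\nabla-\frac\beta{\tau^2},\qquad\beta=2|\nabla\psi|^2-\psi+\tau(n-\Delta\psi).
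$$
Regard $n$ as a parameter in $[2\|\Delta\psi\|_\infty,1/\tau]$. Then $\beta$ is uniformly bounded and uniformly Lipschitz in $x$. By (13),
$$
\beta\ge3r^4+\tau n/2\quad\text{on }B_\rho. \tag{17}
$$

*Claim.* There is $R\ge1$ such that, for all $\tau\le R^{-2}$, all such $n$, and all $x_1\in\Lambda_{\varepsilon_0}$ with $u(x_1,\tau)=0$,
$$
\int_{B_{R\tau}(x_1)}|\mathcal LW|^2\ge\tau^d/R. \tag{18}
$$

Suppose that (18) fails for each large $R=j$, at $(x_j,\tau_j,n_j)$. Define
$$
U_j(y)=\tau_j^{-2}u\big(\exp_{x_j}(\tau_jy),\tau_j\big),\qquad\Pi_j(y)=\tau_j^{-2}p\big(\exp_{x_j}(\tau_jy),\tau_j\big).
$$
Along a subsequence, the following hold.

- By (8) and the bound on $\Delta u$, we have $U_j\rightharpoonup U$ in $W^{2,2}_{\rm loc}(\mathbb R^d)$, with $0\le U\le C|y|^2$.
- By Lemma 8, $\Pi_j-\Pi_j(0)$ converges in $C^2_{\rm loc}$ to a linear function of slope at least $c_1$.
- The rescaled operators $\mathcal L_j$ converge to $\mathcal L_\infty=-\Delta+2a\cdot\nabla-\beta_\infty$, with constants $a\in\mathbb R^d$ and $\beta_\infty\ge3c_1^4$.
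- $\mathcal L_j(U_j-\Pi_j)\to0$ in $L^2_{\rm loc}$.

In the last expression, all terms are bounded in $L^2(B_1)$ except possibly the zeroth-order term containing $\Pi_j(0)$. Since $\beta_\infty>0$, the sequence $\Pi_j(0)$ is therefore bounded. So we may assume that $\Pi_j$ tends to a nonconstant affine function $\Pi$, and $\mathcal L_\infty(U-\Pi)=0$.

The function $U-\Pi$ is tempered, and the symbol of $\mathcal L_\infty$ does not vanish near the origin. Hence the Fourier transform of $U-\Pi$ vanishes near the origin. Choose an even Schwartz function $\vartheta\ge0$ with $\int\vartheta=1$ whose Fourier transform is supported in that neighbourhood. The normalized square of an even real Schwartz function with small spectrum will do. Then
$$
0=(U-\Pi)*\vartheta=U*\vartheta-\Pi .
$$
This gives $\Pi\ge0$ on $\mathbb R^d$, which is impossible. The claim is proved.

Now choose a maximal $\tau$-separated subset $\{x_i\}$ of $\Lambda_\varepsilon\cap\{u(\cdot,\tau)=0\}$. The balls $B_\tau(x_i)$ cover this set. The balls $B_{R\tau}(x_i)$ have overlap at most $C_R$, and $\psi/\tau$ oscillates by at most $C_R$ on each of them. By (16) and (18),
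$$
\|F_1\mathbf 1_{\Lambda_\varepsilon}\|^2\le C\varepsilon^2\sum_i\tau^de^{-2\psi(x_i)/\tau}\le C_R\,\varepsilon^2\|Y\|^2 .
$$
Since $R$ does not depend on $\varepsilon$, we can fix $\varepsilon$ so that the right side is at most $\|Y\|^2/16$.

Almost everywhere on $\{\mu>0\}\cap(B_\rho\setminus\Lambda_\varepsilon)$, Lemma 8, (16) and (17) give
$$
|\mathcal LW|=|\mathcal Lp|\ge\frac{\beta|p|}{\tau^2}-C\ge\frac{n\varepsilon}4-C .
$$
For $n\ge n_0$, with $n_0$ large, this exceeds $4\|\mu\|_\infty$. So $\|F_1\mathbf 1_{B_\rho\setminus\Lambda_\varepsilon}\|\le\|Y\|/4$, and (ii) follows. ∎

### 4.5 Flatness spreads

**Lemma 11.** *There is $\rho_0>0$, depending only on $\Gamma$ and $c_0$, with the following property. If $x_0$ is flat, $\rho\le\rho_0$ and $\overline{B_\rho(x_0)}\cap\Sigma=\emptyset$, then every point of $B_{\rho/12}(x_0)$ is flat.*

*Proof.* Put $\gamma=\rho^2/144$. Choose $\rho_0\le\rho_1$ so small that $18\gamma\le c_0$ and $64C_1\gamma\le1$. Since $\psi\ge\rho^2/8=18\gamma$ outside $B_\rho$, the remainder $F_2=F-F_1$ satisfies $\|F_2\|^2\le Ce^{-36\gamma/\tau}$.

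Consider small $\tau$ at which $I\ge e^{-20\gamma/\tau}$. Then $\|F_2\|^2\le I$. By (14) and Lemma 10(i), at almost every such time,
$$
-\frac{3n+C_2}\tau\le(\log I)'\le\frac{-n+C_2}\tau \tag{19}
$$
for some constant $C_2$. If also $n_0\le n\le1/\tau$, Lemma 10(ii) gives $2\langle Y,F\rangle\le\frac32\|Y\|^2+2I$. We may assume $n_0\ge2$, so (15) yields
$$
n'\le2C_1n^2. \tag{20}
$$

We claim that
$$
I\le e^{-\gamma/\tau}\quad\text{for all small }\tau. \tag{21}
$$
Otherwise $e^{2\gamma/\tau}I$ is unbounded as $t\uparrow t_0$. There are then arbitrarily small $\tau_*$ at which this function exceeds $1$, has positive $t$-derivative, and (19) holds. At such a time $(\log I)'>-2\gamma/\tau_*^2$. So, for small $\tau_*$,
$$
I(\tau_*)\ge e^{-2\gamma/\tau_*},\qquad n(\tau_*)\le2\gamma/\tau_*+C_2\le3\gamma/\tau_* .
$$
Fix such a $\tau_*$ with $\gamma/\tau_*\ge\max(n_0,C_2)$, and put $n_*=4\gamma/\tau_*\le1/\tau_*$.

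Let $(\tau_{**},\tau_*]$ be the maximal interval on which $n<n_*$ and $I>e^{-20\gamma/\tau}$. On this interval, (20) applies whenever $n\ge n_0$. Hence
$$
n\le\frac{3\gamma}{\tau_*}+2C_1n_*^2\tau_*\le\frac{7\gamma}{2\tau_*}.
$$
By (19) and the inequality $\log(\tau_*/\tau)\le\tau_*/\tau$,
$$
I\ge e^{-2\gamma/\tau_*}(\tau/\tau_*)^{4n_*}\ge e^{-18\gamma/\tau}.
$$
Both bounds strictly improve the conditions defining the interval, so $\tau_{**}=0$. Thus $I\ge c\tau^{4n_*}$ for all small $\tau$.

On the other hand, flatness gives $|W|\le C_\ell(r+\sqrt\tau)^\ell$ on $\Gamma$ for every $\ell$. Since $\psi\ge cr^2$, it follows that $I=O(\tau^\ell)$ for every $\ell$. This contradiction proves (21).

On $B_{\rho/12}$ we have $2\psi\le r^2/2\le\gamma/2$. So (21) gives
$$
\int_{B_{\rho/12}}W^2\le e^{-\gamma/(2\tau)}.
$$
As $W$ is uniformly Lipschitz in $x$, we obtain $|W|\le Ce^{-c/\tau}$ on this ball.

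In particular $-f_L=\lim_{\tau\to0}u/\tau\ge0$ there. A zero of $f_L$ in the open ball would be a local maximum, and so would belong to $\Sigma$. Hence $f_L<0$ throughout the ball, and all its points are flat. ∎

### 4.6 Conclusion

By Lemma 9, the set of flat points is nonempty. By Lemma 11, together with any point $x_0$ it contains the ball about $x_0$ of radius
$$
\tfrac1{12}\min\big\{\rho_0,\ \tfrac12\operatorname{dist}(x_0,\Sigma)\big\}.
$$
It is therefore open and relatively closed in $\Gamma\setminus\Sigma$. The latter set is connected, because $\Sigma$ is finite and $d\ge2$. So every point of $\Gamma\setminus\Sigma$ is flat. Since $u(\cdot,t_0)$ is continuous and vanishes at flat points, $u(\cdot,t_0)\equiv0$.

This proves Theorem 3 and completes the proof of Theorem 1. ∎
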